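# A direct comparison of the geometric bar and W-constructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Berger and Huebschmann that, for a simplicial group $K$, the realization of $WK\to\overline WK$ is naturally homeomorphic to the classifying bundle $E|K|\to B|K|$. The homeomorphism is given by one formula, which divides coordinates. Its inverse multiplies coordinates and sorts the products. The same proof compares the classifying spaces of a simplicial groupoid.

## Introduction

A simplicial group $K$ determines two universal bundles with structure group $|K|$. One is the realization of the $W$-construction $WK\to\overline WK$ of Eilenberg and Mac Lane [7]. The other is the geometric bar construction $E|K|\to B|K|$ [10], [13], [15]. Berger and Huebschmann [2] showed that the two are homeomorphic. This note proves their result directly from the definitions.

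Products of spaces carry the compactly generated topology. No countability or connectivity assumption is made on $K$.

**Theorem** (Berger–Huebschmann). *There is a canonical $|K|$-equivariant homeomorphism $\Phi\colon|WK|\to E|K|$, natural in $K$. It covers a natural homeomorphism $|\overline WK|\to B|K|$ and is thus an isomorphism of principal $|K|$-bundles.*

Write the points of the $n$-simplex as sequences $0\le u_0\le\dots\le u_n=1$. An $n$-simplex of $WK$ is a sequence $(x_0,\dots,x_n)$ with $x_i\in K_i$, and the map is
$$
\Phi\,\bigl|(x_0,\dots,x_n),u\bigr|=\bigl|(g_0,\dots,g_n),u\bigr|,
\qquad g_i=\bigl|x_i,(u_0/u_i,\dots,u_i/u_i)\bigr|\in|K|.
$$

The proof in [2], the only earlier one known to us, rests on two structure theorems: Steenrod's description of $E|K|$ by an alternating sequence of push outs [16], and Berger's analogous description of $WK$ [1]. The two sequences are compared by induction, using a comparison of the simplicial and topological cone monads. The results of Cegarra and Remedios [4] and of Thomas [17] relate $\overline WK$ to the diagonal of the nerve of $K$, but they give homotopy equivalences rather than homeomorphisms.

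The present proof needs neither structure theorem, and it uses no cones, filtrations or induction. Its inputs are two textbook facts: points of a realization have a normal form, and realization preserves finite products. The first makes $\Phi$ injective. A single identity, (3.1) below, then gives both surjectivity and continuity of the inverse.

The map $\Phi$ is the inverse of the homeomorphism of [2], as explained in Section 4, so the contribution here is the closed formula and its direct verification. The picture of the bar construction as labelled points on an interval goes back to Milgram [13], Steenrod [16] and McCord [12]. Our treatment of realization, in particular Lemma 1.1, is suggested by the descriptions of Besser [3] and Drinfeld [5] in terms of subdivisions of the interval.

An extension to simplicial groupoids is asked for in [2], where it is noted that reduced cones do not serve in that case. Our argument carries over (Theorem 4.2) and yields the consequence anticipated there. Write $K_Y$ for the Dwyer–Kan loop groupoid [6] of a simplicial set $Y$.

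**Corollary.** *For every simplicial set $Y$ there is a homotopy equivalence $|Y|\to B|K_Y|$, natural in $Y$.*

## 1. The classifying bundle in cumulative coordinates

Replace the barycentric coordinates $t_i$ by the sums $u_i=t_0+\dots+t_i$. The standard simplex becomes
$$
\Delta_n=\{u=(u_0,\dots,u_n):0\le u_0\le\dots\le u_n=1\},
$$
and $u$ is *interior* when $0<u_0<\dots<u_n$. The coface $\varepsilon^0$ puts a $0$ in front of $u$, the coface $\varepsilon^j$ for $j\ge1$ repeats $u_{j-1}$, and the codegeneracy $\eta^j$ deletes $u_j$. Monotone surjections $\sigma\colon[n]\to[m]$ correspond bijectively to subsets $\{i_0<\dots<i_m=n\}$ of $[n]=\{0,\dots,n\}$, via $i_k=\max\sigma^{-1}(k)$, and
$$
\sigma_*u=(u_{i_0},\dots,u_{i_m}).
$$

The realization $|X|$ of a simplicial set or space $X$ is the quotient of $\coprod X_n\times\Delta_n$ by the relations $(d_jx,u)\sim(x,\varepsilon^ju)$ and $(s_jx,u)\sim(x,\eta^ju)$. The class of $(x,u)$ is written $|x,u|$. We use two facts about simplicial sets $X$ and $Y$, both going back to Milnor [14].

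**(A)** Every point of $|X|$ has exactly one representative $(x,u)$ with $x$ non-degenerate and $u$ interior [11, §14].

**(B)** The map $|X\times Y|\to|X|\times|Y|$ sending $|(x,y),u|$ to $(|x,u|,|y,u|)$ is a homeomorphism [8, Ch. III].

**Lemma 1.1.** (i) *Any two points of $|X|$ can be written as $|x,u|$ and $|x',u|$ with the same interior $u$.*

(ii) *If $u$ is interior and $|x,u|=|x',u|$, then $x=x'$.*

*Proof.* For (i), apply (A) to $X\times X$ and use (B). For (ii), write $x=\sigma^*y$ and $x'=\tau^*y'$ with $\sigma,\tau$ surjective and $y,y'$ non-degenerate. The points $\sigma_*u$ and $\tau_*u$ are interior, so (A) gives $y=y'$ and $\sigma_*u=\tau_*u$. The entries of $u$ are distinct, whence $\sigma=\tau$. ∎

The lemma concerns only underlying sets, so it also holds for simplicial spaces.

For a topological group $G$, the space $EG$ is the realization of the simplicial space having $G^{n+1}$ in degree $n$, with operators
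$$
\begin{aligned}
d_0g&=(g_1,\dots,g_n),\\
d_jg&=(g_0,\dots,g_{j-1}g_j,\dots,g_n),&&1\le j\le n,\\
s_jg&=(g_0,\dots,g_{j-1},e,g_j,\dots,g_n),&&0\le j\le n.
\end{aligned}\tag{1.2}
$$
The group $G$ acts by right translation on the last entry. Forgetting that entry gives the nerve $NG$ and the projection to $BG=|NG|=EG/G$. (The substitution $h_i=g_i\cdots g_n$ gives the homogeneous description of $EG$.)

We think of $|g,u|$ as carrying the *label* $g_i$ at the *position* $u_i$. The relations for $d_0$ and $s_j$ then say:

**(1.3)** *A label at position $0$, or a label $e$ other than the last label, may be deleted together with its position.*

## 2. The W-construction and the comparison map

Put $G=|K|$. By (B) this is a topological group, with $|x,u|\,|y,u|=|xy,u|$. As in [2], we let $K$ act from the right. Thus $(WK)_n=K_0\times\dots\times K_n$, with operators
$$
\begin{aligned}
d_0x&=(d_0x_1,\dots,d_0x_n),\\
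d_jx&=(x_0,\dots,x_{j-2},\,x_{j-1}d_jx_j,\,d_jx_{j+1},\dots,d_jx_n),&&1\le j\le n,\\
s_jx&=(x_0,\dots,x_{j-1},\,e,\,s_jx_j,\dots,s_jx_n),&&0\le j\le n.
\end{aligned}\tag{2.1}
$$
The action is right translation on the last entry, and $\overline WK=WK/K$.

An *$i$-th front part* of $u\in\Delta_n$ is a point $u^{(i)}\in\Delta_i$ such that
$$
u_i\,u^{(i)}=(u_0,\dots,u_i).
$$
It is unique if $u_i>0$ and arbitrary if $u_i=0$. For $x\in(WK)_n$, define the *labels* of $(x,u)$ to be $g_i=|x_i,u^{(i)}|\in G$, and put
$$
\Phi(x,u)=|(g_0,\dots,g_n),u|\in EG.\tag{2.2}
$$
Only labels at position $0$ involve a choice. By (1.3), the point $\Phi(x,u)$ does not depend on it.

**Lemma 2.3.** *Formula (2.2) defines a continuous map $\Phi\colon|WK|\to EG$.*

*Proof.* Fix $x\in(WK)_n$. The tuples $(u,u^{(0)},\dots,u^{(n)})$, consisting of a point and a choice of its front parts, form a closed subset $Z$ of $\Delta_n\times\Delta_0\times\dots\times\Delta_n$. Since $Z$ is compact, its projection onto $\Delta_n$ is a quotient map. Formula (2.2) is continuous on $Z$, so $\Phi(x,\cdot)$ is continuous on $\Delta_n$. It remains to check the relations.

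Let $u\in\Delta_{n-1}$. As $i$-th front part of $\varepsilon^ju$ we may take $u^{(i)}$ for $i<j$ and $\varepsilon^ju^{(i-1)}$ for $i\ge\max(j,1)$. The corresponding labels of $(x,\varepsilon^ju)$ are
$$
|x_i,u^{(i)}|\quad(i<j),\qquad |d_jx_i,u^{(i-1)}|\quad(i\ge\max(j,1)).
$$
Apply the operator $d_j$ of (1.2). For $j=0$ it discards $g_0$. For $j\ge1$ it forms $g_{j-1}g_j=|x_{j-1}d_jx_j,u^{(j-1)}|$. In both cases the result is the sequence of labels of $(d_jx,u)$. Hence $\Phi(x,\varepsilon^ju)=\Phi(d_jx,u)$.

Let $u\in\Delta_{n+1}$. As $i$-th front part of $\eta^ju$ we may take $u^{(i)}$ for $i<j$ and $\eta^ju^{(i+1)}$ for $i\ge j$. The labels of $(x,\eta^ju)$ are
$$
|x_i,u^{(i)}|\quad(i<j),\qquad |s_jx_i,u^{(i+1)}|\quad(i\ge j).
$$
The operator $s_j$ of (1.2) inserts $e$ between these two groups, which gives the labels of $(s_jx,u)$. Hence $\Phi(x,\eta^ju)=\Phi(s_jx,u)$. ∎

## 3. The proof of the Theorem

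**Step 1: $\Phi$ is injective.** Take two points with the same image. By Lemma 1.1(i), write them as $|x,u|$ and $|x',u|$ with $u$ interior. By Lemma 1.1(ii) for $EG$, their labels agree, that is, $|x_i,u^{(i)}|=|x_i',u^{(i)}|$ for all $i$. Each $u^{(i)}$ is interior, so Lemma 1.1(ii) for $|K|$ gives $x_i=x_i'$.

**Step 2: $\Phi$ is surjective and its inverse is continuous.** For $p,q\ge0$ and $y=(y_0,\dots,y_q)\in(K_p)^{q+1}$, consider
$$
c_y\colon\Delta_p\times\Delta_q\to EG,\qquad c_y(v,w)=\bigl|(|y_0,v|,\dots,|y_q,v|),\,w\bigr|.
$$
Together these maps exhibit $EG$ as a quotient of the disjoint union of their domains. Indeed, $G^{q+1}=|K^{q+1}|$ by (B), and a quotient map remains one after taking the product with the compact Hausdorff space $\Delta_q$. We shall lift each $c_y$ through $\Phi$ on the members of a finite closed cover.

Put $n=(p+1)(q+1)-1$. A *numbering* is a bijection $\nu\colon[p]\times[q]\to[n]$ which is increasing in each variable. Given $\nu$, define $u=u(v,w)\in\mathbb R^{n+1}$ by
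$$
u_{\nu(a,b)}=v_aw_b,
$$
and let $R_\nu$ be the closed set of those $(v,w)$ for which $u\in\Delta_n$. The finitely many sets $R_\nu$ cover $\Delta_p\times\Delta_q$: given $(v,w)$, number the pairs $(a,b)$ in increasing order of $v_aw_b$, breaking ties lexicographically.

Fix $\nu$ and put $m_b=\nu(p,b)$, so that $m_0<\dots<m_q=n$. Let $\sigma_b\colon[m_b]\to[p]$ be the surjection corresponding to the subset $\{\nu(0,b)<\dots<\nu(p,b)\}$. Define $x\in(WK)_n$, depending only on $y$ and $\nu$, by
$$
x_{m_b}=\sigma_b^*y_b\quad(0\le b\le q),\qquad x_i=e\quad\text{for all other }i.
$$
We claim that
$$
\Phi\,|x,u(v,w)|=c_y(v,w)\qquad\text{for }(v,w)\in R_\nu.\tag{3.1}
$$

The labels of $(x,u)$ with index outside $\{m_0,\dots,m_q\}$ equal $e$, and we delete them by (1.3). The remaining positions are $u_{m_b}=v_pw_b=w_b$. If $w_b=0$, the label there is immaterial. If $w_b>0$, it is
$$
|\sigma_b^*y_b,\,u^{(m_b)}|=|y_b,\,(\sigma_b)_*u^{(m_b)}|
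=\Bigl|y_b,\Bigl(\frac{v_0w_b}{w_b},\dots,\frac{v_pw_b}{w_b}\Bigr)\Bigr|=|y_b,v|.
$$
This proves (3.1).

It follows that $\Phi$ is surjective, hence bijective. Moreover, $\Phi^{-1}c_y$ agrees on $R_\nu$ with the continuous map $(v,w)\mapsto|x,u(v,w)|$. Thus every $\Phi^{-1}c_y$ is continuous, and so is $\Phi^{-1}$.

**Step 3: $\Phi$ is a natural map of bundles.** By (B), every point of $|WK|\times G$ has the form $(|x,u|,|k,u|)$, and the action sends it to $|xk,u|$. Since $u^{(n)}=u$, replacing $x$ by $xk$ multiplies the last label on the right by $|k,u|$ and leaves the others unchanged. So $\Phi$ is equivariant, and it induces a homeomorphism $|WK|/G\to EG/G=BG$. Here $|WK|/G=|\overline WK|$, by (B) and because realization preserves coequalizers. Finally, (2.2) commutes with homomorphisms of simplicial groups. ∎

## 4. The recursive construction and the groupoid case

**Remark 4.1.** The homeomorphism $EG\to|WK|$ of [2] is a based $G$-map which respects the contractions of the two spaces. In our coordinates these contractions are
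$$
\psi_s|g,u|=|(g,e),(su,1)|,\qquad \psi_s|x,u|=|(x,e),(su,1)|,\qquad 0\le s\le1.
$$
Front parts of $u$ are also front parts of $(su,1)$, so $\Phi\psi_s=\psi_s\Phi$. For $n\ge1$ and interior $u\in\Delta_n$,
$$
|(g_0,\dots,g_n),u|=\Bigl(\psi_{u_{n-1}}\bigl|(g_0,\dots,g_{n-1}),u^{(n-1)}\bigr|\Bigr)\cdot g_n .
$$
Hence the action and the contraction generate $EG$ from its base point, and there is at most one based $G$-map $EG\to|WK|$ respecting the contractions. The homeomorphism of [2] is therefore $\Phi^{-1}$.

The formulas also make concrete the analogy, mentioned in [2], with the Alexander–Whitney and shuffle maps. The map $\Phi$ is built from front parts, while $\Phi^{-1}$ shuffles the $q+1$ sequences $w_0v,\dots,w_qv$ into one.

Now let $K$ be a small category enriched in simplicial sets, for instance a simplicial groupoid in the sense of [6]. Write $O$ for its set of objects, and compose arrows from left to right. Realizing the simplicial sets $K(o,o')$ gives a topological category $|K|$, and $B|K|$ denotes the realization of its nerve. An $n$-simplex of $\overline WK$ is a string
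$$
o_0\xrightarrow{\,x_0\,}o_1\xrightarrow{\,x_1\,}\cdots\xrightarrow{\,x_{n-1}\,}o_n,\qquad x_i\in K(o_i,o_{i+1})_i .
$$
Write it as $(x_0,\dots,x_n)$, where $x_n=o_n$ is viewed as an $n$-simplex of the constant simplicial set $O$. Write simplices of nerves in the same way. We make two conventions: the product of an arrow with its target is its source, and an inserted $e$ is the identity of the object at which it is inserted. Then (2.1) gives the operators of $\overline WK$, and (1.2) gives those of the nerve of $|K|$.

**Theorem 4.2.** *For every such $K$, formula (2.2) defines a natural homeomorphism $|\overline WK|\to B|K|$.*

*Proof.* The label $g_i$ lies in $|K(o_i,o_{i+1})|$ for $i<n$, and $g_n=o_n$. So the labels form an $n$-simplex of the nerve of $|K|$. Lemma 2.3 and Step 1 use no inverses and multiply only adjacent entries, so they apply as written.

By (B), the space of $q$-simplices of the nerve of $|K|$ is the realization of the simplicial set $[p]\mapsto N_q(K_p)$. In Step 2, therefore, let $y$ range over $N_q(K_p)$. If $y$ has objects $o_0,\dots,o_q$, take the entry $x_i=e$ for $m_{b-1}<i<m_b$ to be the identity of $o_b$, where $m_{-1}=-1$. Then $x$ is a simplex of $\overline WK$, and (3.1) and its consequences hold with the same proofs. Naturality is clear from (2.2). ∎

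*Proof of the Corollary.* The functor $Y\mapsto K_Y$ is left adjoint to $\overline W$ on simplicial groupoids, and the unit $Y\to\overline WK_Y$ is a weak equivalence [6], [9, Ch. V, §7]. (Conventions for $\overline W$ differ by reversing the order of vertices or the direction of arrows, which does not affect this statement.) By Whitehead's theorem, the realization of the unit is a homotopy equivalence. Compose it with the homeomorphism of Theorem 4.2. ∎
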